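# A profile-independent $f^{1/6}$ law for GWBs from eccentric SMBH binaries with a DM spike

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Cai and Wang found numerically that supermassive black hole binaries (SMBHBs) in a dark matter (DM) spike of index $\gamma_{\rm sp}$ produce a gravitational wave background (GWB) with $h_c\sim f^{7/6-\gamma_{\rm sp}/3}$ in the far infrared, together with low-frequency oscillations. All their binaries share one initial eccentricity. We treat the same model analytically for a distribution of initial eccentricities and a general density profile, keeping radiation reaction and all harmonics. The orbit-averaged friction turns out to be a Hamiltonian flow. As a result, regular eccentricity distributions, including the thermal one, give $h_c\propto f^{1/6}$ whatever the profile. This law holds on both sides of the friction–radiation transition, so the usual turnover there is absent. Its prefactor varies by less than 16% for density slopes up to $3/2$, and by less than a factor of 2 for slopes up to $5/2$. Distributions with an excess of nearly circular orbits give two slopes, which together determine $\gamma_{\rm sp}$. For a single initial eccentricity we derive the earlier scaling and its range of validity, a formula for the oscillations, and a plateau $h_c\propto f^{-1/6}$.

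## 1 Introduction

A supermassive black hole can compress the dark matter (DM) around it into a spike [1]. If two such holes form a binary (SMBHB), dynamical friction [2] from the spike shortens the inspiral and removes low-frequency power from the gravitational wave background (GWB). The evidence for a nanohertz background in pulsar timing array (PTA) data [3] has therefore prompted several studies of circular binaries in DM spikes [4–6].

The same friction amplifies eccentricity [7]. For a medium at rest, it is known to do so when the spike index satisfies $\gamma_{\rm sp}<3$ [8–10]. Hu, Cai and Wang [10] included this effect in the GWB. Integrating the orbits from a common initial eccentricity, they fitted the infrared law $h_c\sim f^{7/6-\gamma_{\rm sp}/3}$, and found oscillations and a flattened intermediate section. They left the analytic description of these features open.

Other treatments of eccentric populations build on the harmonic sums of Refs. [11, 12]. Raidal et al. [13] use power-law eccentricity distributions, with an environment that does not change the eccentricity. Chen and Tang [14] include the DM velocity distribution and average numerically over initial eccentricities. Chen et al. [15] model a thermal distribution in vacuum. To our knowledge, the spectrum of a population whose eccentricities evolve under both friction and radiation has not been obtained analytically.

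In this paper we obtain it for the model of Ref. [10]. We start from two classical facts. Chandrasekhar's drag is a Coulomb field in velocity space [16], so it has no divergence away from the velocities of the medium. Also, a phase-space density that depends only on energy gives a thermal eccentricity distribution [17]. Our new ingredients are an explicit Hamiltonian for the averaged friction and a two-sided bound on the phase-space density that remains valid with radiation reaction. Section 2 treats the orbits, Section 3 the population, and Section 4 the spectra. The derivations are in the appendices.

## 2 Eccentric inspiral as a Hamiltonian flow

Following Ref. [10], we fix the barycenter at the center of a static spherical density $\rho$. Each hole feels a drag $4\pi G^2m_i^2\rho(r_i)\ln\Lambda/v_i^2$ with constant $\ln\Lambda$. The losses are averaged over a Kepler orbit and added to the quadrupole losses.

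We set $G=c=m_1+m_2=1$ and $\nu=m_1m_2$. Since $r_1=m_2r$ and $r_2=m_1r$, the frictional losses of energy and angular momentum are those of the relative acceleration

$$-D(r)\frac{\mathbf v}{v^3},\qquad D(r)=4\pi\ln\Lambda\left[\frac{m_1}{m_2^2}\rho(m_2r)+\frac{m_2}{m_1^2}\rho(m_1r)\right].\tag{2.1}$$

We allow any smooth positive profile with

$$0\le-\frac{d\ln\rho}{d\ln r}\le\bar\gamma\le\frac52 .\tag{2.2}$$

The function $D$ then obeys the same inequalities. A *power-law spike* has $\rho\propto r^{-\gamma_{\rm sp}}$.

Let $s=\ln a$, $y=e^2$ and $p=a(1-y)$. A prime on an orbital quantity denotes $d/dN$, where $N$ counts orbits. Subscripts $s$ and $y$ denote partial derivatives, and a subscript $0$ denotes an initial value.

Appendix A shows that friction alone gives $s'=-\Psi_y$ and $y'=\Psi_s$, where

$$\Psi(s,y)=8\int_{a(1-e)}^{a(1+e)}r^2D(r)\,\frac{|v_r|}{v}\,dr\tag{2.3}$$

and $v_r$ is the radial velocity. Friction therefore conserves $\Psi$ and preserves area in the $(s,y)$ plane, for every profile and mass ratio.

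Radiation alone gives [18] $s'=-KP/(1-y)$ and $y'=-KyQ$, with

$$K=kp^{-5/2},\quad k=\frac{128\pi\nu}{5},\quad P=1+\frac{73y}{24}+\frac{37y^2}{96},\quad Q=\frac{304+121y}{96}.$$

Define

$$w(y)=y^{-4/19}\left(\frac{425}{304+121y}\right)^{124/2299}\ge1,\qquad H=\frac25\,wKyQ .\tag{2.4}$$

Here $H$ is a power of Peters' constant of motion [18]. The full equations become

$$s'=-\Psi_y-\frac{H_y}{w},\qquad y'=\Psi_s+\frac{H_s}{w}.\tag{2.5}$$

They imply the exact relation

$$H'=-w\Psi'>0,\qquad\text{and hence}\qquad\Psi\le\Psi_0\le\Psi+H .\tag{2.6}$$

A circular orbit loses $\Psi_c(a)=4\pi a^3D(a)$ in $\ln a$ per orbit to friction, and $ka^{-5/2}$ to radiation. The two rates take a common value $\Psi_t$ at a unique radius $a_t$, with orbital frequency $F_t$. This is where the spectrum of circular binaries turns over.

Binaries start at $a_0$, with orbital frequency $F_0$. We put

$$N_0=\frac1{\Psi_c(a_0)},\qquad f_{\max}=F_t\,(N_0\Psi_t)^{-3/5},\tag{2.7}$$

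so that $k(2\pi f_{\max})^{5/3}=1/N_0$. For a power-law spike, $f_{\max}=F_t(F_t/F_0)^{2(3-\gamma_{\rm sp})/5}$.

For a power-law spike we also have $\Psi=\Psi_c(a)\psi(y)$, where

$$\psi(y)=\frac{2y}{\pi}\int_0^\pi\frac{(1-e\cos u)^{2-\gamma_{\rm sp}}\sin^2u}{\sqrt{1-y\cos^2u}}\,du,\qquad\psi(1)=\frac{2^{4-\gamma_{\rm sp}}}{\pi(3-\gamma_{\rm sp})},$$

and $\psi\simeq y$ at small $y$. The frictional evolution is then solved at all eccentricities by

$$e^2=e_0^2+(3-\gamma_{\rm sp})\Psi_0N,\qquad a^{3-\gamma_{\rm sp}}\psi(e^2)=\text{const}.\tag{2.8}$$

Without radiation, the orbit becomes radial at a nonzero semi-major axis $a_*$, with orbital frequency

$$F_*=F_0\left[\frac{\psi(1)}{\psi(e_0^2)}\right]^{3/(6-2\gamma_{\rm sp})}.\tag{2.9}$$

With radiation, $e=1$ is never reached. For any profile, if friction dominates initially and $\Psi_0\gg\Psi_t$, the final value of $H$ is $\Psi_0[1+o(1)]$ (Appendix B). The binary thus joins the vacuum track whose semi-latus rectum at $e\to1$ is

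$$p_*\simeq\left(\frac{136\pi\nu}{3\Psi_0}\right)^{2/5}.\tag{2.10}$$

## 3 GW backgrounds from the binary population

Let $R(f)$ be the mean rest-frame energy spectrum of a binary, divided by the circular vacuum spectrum $dE/d\ln f=\nu(\pi f)^{2/3}/3$. In ordinary units the strain is [19]

$$h_c^2(f)=\frac{4G^{5/3}}{3\pi^{1/3}c^2}f^{-4/3}\int d\mathcal N\,\frac{M_c^{5/3}}{(1+z)^{1/3}}\,R\big((1+z)f\big),\tag{3.1}$$

where $d\mathcal N$ is the comoving number density of mergers and $M_c$ is the chirp mass. Below we work at fixed masses and profile, and $f$ is the rest-frame frequency.

Let $\varphi(y_0)$ be the probability density of $y_0=e_0^2$. Let $\mathcal F\,ds\,dy$ be the mean number of orbits that a binary completes in the cell $ds\,dy$. Up to normalization, $\mathcal F$ is the phase-space density of the population. It vanishes for $a>a_0$.

One orbit emits the energy $(64\pi/5)\nu^2a^{-7/2}g_n(y)$ in the $n$th harmonic, where $g_n$ is the Peters–Mathews function [20]. This harmonic has frequency $f$ at $a_n=(n/2\pi f)^{2/3}$. Using $|ds/d\ln f|=2/3$, we obtain

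$$R(f)=2^{2/3}\left(\frac f{f_{\max}}\right)^{5/3}\sum_{n\ge1}n^{-7/3}\int_0^1g_n(y)\,\frac{\mathcal F(a_n,y)}{N_0}\,dy .\tag{3.2}$$

The divergence of the flow (2.5) is $-K(2+y)/3$, and it comes entirely from radiation. Conservation of the number of binaries gives, along each trajectory,

$$\mathcal F=\frac{\varphi(y_0)}{|s'_0|}\exp\Gamma,\qquad\Gamma=\int_0^N\frac{K(2+y)}3\,dN .\tag{3.3}$$

Although $\Gamma$ depends on the whole history of the orbit, it is bounded by a function of the present eccentricity alone. Appendix B proves that on every trajectory

$$1\le\exp\Gamma\le w(y)^\sigma,\qquad\sigma=\max\left\{1,\frac5{9-3\bar\gamma}\right\}.\tag{3.4}$$

## 4 Results and analysis

Conditions written with $\ll$ mean that the corresponding ratios tend to zero.

**Regular eccentricity distributions.** Suppose that $\varphi$ is bounded and continuous at $0$, with $\varphi(0)>0$. This holds whenever the two-dimensional eccentricity vector has a bounded density that is continuous and nonzero at the origin. Examples are the thermal distribution, $\varphi=1$, and a truncated Rayleigh distribution of any width.

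Our main result is that, for every profile obeying (2.2) and for $F_0\ll f\ll f_{\max}$,

$$R(f)=2^{2/3}\varphi(0)\,\mathcal A(f)\left(\frac f{f_{\max}}\right)^{5/3},\qquad\mathcal A_0-o(1)\le\mathcal A(f)\le\mathcal A_\sigma+o(1).\tag{4.1}$$

The errors are uniform in the profile and the masses. The bounds are the pure numbers

$$\mathcal A_j=\sum_{n\ge1}n^{-7/3}\int_0^1g_nw^j\,dy .$$

Moreover, $\mathcal A(f)\to\mathcal A_0$ for $f\ll F_t$, and $\mathcal A(f)\to\mathcal A_1$ for $f\gg F_t$. Both bounds in (4.1) are therefore sharp when $\bar\gamma\le4/3$.

Appendix C gives

$$\mathcal A_0=\sum_{n\ge1}n^{-7/3}\left[\frac53n^2J_n'(n)^2-nJ_n(n)J_n'(n)\right]\approx0.233,\tag{4.2}$$

where $J_n'$ is the derivative of the Bessel function. It also gives the following bounds.

| Largest slope $\bar\gamma$ | $\sigma$ | Upper bound on $\sqrt{\mathcal A_\sigma/\mathcal A_0}$ |
|---|---|---|
| $4/3$ | $1$ | $1.15$ |
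| $3/2$ | $10/9$ | $1.16$ |
| $5/2$ | $10/3$ | $2$ |

Inserting (4.1) in (3.1), we find

$$\boxed{\,h_c\propto f^{1/6},\qquad\Omega_{\rm GW}\propto f^{7/3}\,}\tag{4.3}$$

with $h_c/f^{1/6}$ varying by no more than the factor in the last column. The bounds survive integration over masses, redshifts, profiles and $a_0$, on the band common to the sources. The profile sets the amplitude through $D(a_0)$, but it does not enter the exponent.

In particular, the spectrum does not turn over at $F_t$. Below $F_t$, friction spreads the nearly circular part of the initial population over all eccentricities at constant $\mathcal F$, which makes the distribution thermal. Above $F_t$, Eq. (2.10) shows that the binaries radiating near $f$ are those with $e_0^2\lesssim(f/f_{\max})^{5/3}$. Their fraction grows with exactly the power needed to continue the same law.

The band can be wide. For $\gamma_{\rm sp}=1/2$ we have $f_{\max}=F_t^2/F_0$. The value $F_0=10^{-13}$ Hz of Ref. [10], with for example $F_t=10^{-10}$ Hz, gives $f_{\max}=10^{-7}$ Hz.

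**An excess of nearly circular orbits.** Let $\varphi(y)=y^{\beta-1}\hat\varphi(y)$, where $0<\beta\le1$ and $\hat\varphi$ is regular in the sense above. For a power-law spike, $h_c\propto f^{\alpha_-}$ when $F_0\ll f\ll F_t$, and $h_c\propto f^{\alpha_+}$ when $F_t\ll f\ll f_{\max}$, with

$$\alpha_-=\frac16+\frac{(1-\beta)(3-\gamma_{\rm sp})}3,\qquad\alpha_+=\frac16-\frac{5(1-\beta)}6 .\tag{4.4}$$

The exponent $\alpha_+$ holds for every profile obeying (2.2).

The slopes $7/6-\gamma_{\rm sp}/3$ and $-2/3$ of Ref. [10] are the endpoint $\beta\to0$ of this family. A distribution uniform in $e_0$ has $\beta=1/2$, and gives $2/3-\gamma_{\rm sp}/6$ and $-1/4$. The infrared slope alone thus does not measure the spike index. For $\beta<1$, the two slopes together do:

$$\gamma_{\rm sp}=3-\frac52\,\frac{6\alpha_--1}{1-6\alpha_+}.\tag{4.5}$$

**A single initial eccentricity.** Let all binaries start with the same $e_0\in(0,1)$ in a power-law spike with $\gamma_{\rm sp}<2$. Put $b=3-\gamma_{\rm sp}$ and $x=f/F_*$. As $F_t/F_0\to\infty$ at fixed $x$, away from the multiples of $F_0$ and $F_*$,

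$$\frac{R(f)}{(f/f_{\max})^{5/3}}\to\frac{2^{2/3}S(x)}{\psi(e_0^2)},\qquad S(x)=\sum_{x<n<f/F_0}\frac{g_n(y_n)\,\psi(y_n)}{n^{7/3}\,\psi_y(y_n)},\tag{4.6}$$

where $y_n$ solves $\psi(y_n)=\psi(1)(x/n)^{2b/3}$. This formula has three consequences.

1. For $2F_0<f\ll F_*$ we have $S\propto x^{2b/3}$, which is the law $h_c\propto f^{7/6-\gamma_{\rm sp}/3}$. It ends near $F_*$, however large $F_t$ is. For $e_0=0.1$ and $\gamma_{\rm sp}=1/2$, Eq. (2.9) gives $F_*\approx20F_0$.

2. The $n$th harmonic switches off at $f=nF_*$. As $x\uparrow n$, its term vanishes with a vertical tangent, as
$$\frac{4J_n(n)^2}{3b\,n^{1/3}\ln[1/(n-x)]}.\tag{4.7}$$
The resulting evenly spaced comb is the analytic counterpart of the oscillations in Ref. [10]. At fixed $F_0$, its spacing is independent of the masses and of the DM density, so it survives the integral over masses. By (4.1), it disappears for a regular distribution of $e_0$.

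3. As $x\to\infty$,
$$S(x)\simeq\frac{5c_1^2}{2b}\,x^{-2/3},\qquad c_1=\lim_{n\to\infty}n^{2/3}J_n'(n)\approx0.411 .\tag{4.8}$$
The comb therefore merges into a plateau $h_c\propto f^{-1/6}$, whose exponent is again independent of $\gamma_{\rm sp}$.

**DM with a large velocity dispersion.** The drag (2.1) treats the DM as being at rest. For a scale-free isotropic spike, one instead multiplies it by the fraction $\chi(v^2r)$ of slower particles [8]. Assume that $\chi$ is continuous, that it is positive for $v>0$, and that $\chi\le C(v^2r)^{3/2}$.

For $\gamma_{\rm sp}<2$ and $f>2F_0$, in the limit $F_t/F_0\to\infty$, the ratio $h_c/f^{7/6-\gamma_{\rm sp}/3}$ then varies by at most a fixed factor, independent of $e_0$. In this case the scaling of Ref. [10] extends to all initial eccentricities. Which law applies thus depends on whether the drag keeps growing as the holes slow down near apocenter.

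## 5 Conclusions and discussions

We have derived the GWB of eccentric SMBHBs in the spike model of Ref. [10]. Friction preserves phase-space area, and radiation compresses it by a controlled amount. For regular initial eccentricity distributions this forces $h_c\propto f^{1/6}$, with an explicit amplitude, across the friction–radiation transition. The index-dependent slope and the oscillations found earlier reflect the choice of a single initial eccentricity, and Eq. (4.6) describes both.

These are statements about the mean spectrum of an idealized model. The $f^{1/6}$ law requires DM that is slow compared with the holes. We have not included depletion of the spike [21] or three-body scattering [22], which are expected to matter for comparable masses. The highly eccentric stage is described by the averaged quadrupole equations only if $p_*\gg1$ and $\Psi_0a_*/p_*\ll1$, and this can limit the upper end of the band. We have made no fit to PTA data.

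Within the model, the practical conclusion is that the spike index cannot be inferred from the infrared slope without knowing how $e_0$ is distributed near zero. Equation (4.5) removes this degeneracy when the spectrum has a break at $F_t$.

## A Equations of motion in Hamiltonian form

Put $\epsilon=1/a$, so that $v^2=2/r-\epsilon$ and $v_r^2=v^2-p/r^2$. The specific energy is $-\epsilon/2$ and the squared specific angular momentum is $p$. The acceleration (2.1) gives

$$\epsilon'=2\oint\frac Dv\,dt,\qquad p'=-2p\oint\frac D{v^3}\,dt,\qquad\oint dt=2\int\frac{dr}{|v_r|}.$$

At fixed $r$,

$$\partial_p\frac{|v_r|}v=-\frac1{2r^2v|v_r|},\qquad\partial_\epsilon\frac{|v_r|}v=-\frac p{2r^2v^3|v_r|}.$$

The integrand of (2.3) vanishes at the turning points, so $\epsilon'=-\partial_p\Psi$ and $p'=\partial_\epsilon\Psi$. Substituting $s=-\ln\epsilon$ and $y=1-\epsilon p$ gives $s'=-\Psi_y$ and $y'=\Psi_s$.

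In terms of the eccentric anomaly, $r=a(1-e\cos u)$, we have

$$\Psi=8ay\int_0^\pi\omega\sin^2u\,du,\qquad\Psi_y=4a\int_0^\pi\omega\,du,\qquad\omega=\frac{r^2D(r)}{\sqrt{1-y\cos^2u}}.\tag{A.1}$$

With (2.2), these give

$$b\equiv\frac{\Psi_s}\Psi\in[3-\bar\gamma,3],\qquad\lambda\equiv\frac{y\Psi_y}\Psi\ge\frac12 .\tag{A.2}$$

For $u\ge\pi/2$ we have $\omega\ge a^2D(a)/\sqrt2$. For all $u$ we have $\omega\sin^2u\le a^2D(a)\max\{4,(1-\cos u)^{-1/2}\}\sin u$. Hence

$$\tfrac13y\Psi_c\le\Psi\le Cy\Psi_c,\qquad\Psi_y\ge\tfrac13\Psi_c .\tag{A.3}$$

Here and below, $C$ denotes a constant that may change from line to line, and $\asymp$ denotes equality up to such constants. As $y\to0$, both $\Psi/(y\Psi_c)$ and $\Psi_y/\Psi_c$ tend to $1$. All these estimates are uniform in $a$, the masses and the profile.

For the radiative part, define

$$\ell=\ln w,\qquad\kappa=-y\frac{d\ell}{dy}=\frac{2+y}{3Q}.$$

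The function $\kappa$ increases from $4/19$ to $96/425<1/4$. Differentiating (2.4) and using

$$P=yQ+(1-y)(1+7y/8),\tag{A.4}$$

we find $H_s=-wKyQ$ and $H_y=wKP/(1-y)$. This proves (2.5).

It follows that $H'=H_y\Psi_s-H_s\Psi_y=-w\Psi'>0$. Since $w\ge1$, the sum $\Psi+H$ increases, which gives (2.6). The divergence of the flow is $H_s\,\partial_y(1/w)=-K(2+y)/3$.

Both $a$ and $p$ decrease along the flow. Traced backwards, a trajectory through any point with $a<a_0$ and $0<y<1$ therefore stays away from $y=1$ and reaches $a_0$. Thus (3.3) defines $\mathcal F$ on the whole region.

## B Bounds along a trajectory

Define

$$\eta=\frac H{w\Psi},\qquad\Theta=\frac\eta{1+\eta},\qquad Z=\lambda+\frac{bP}{(1-y)Q}.$$

By (A.3), $\eta\asymp K/\Psi_c$, so $\eta$ measures radiation against friction. Let a dot denote $(y/\Psi)\,d/dN$. Equations (2.5) and (3.3) give

$$\frac{\dot H}H=\frac52Z,\qquad\frac{\dot\Psi}\Psi=-\frac52\eta Z,\qquad\dot\ell=\kappa\left(\frac52\eta-b\right),\qquad\dot\Gamma=\frac52\kappa\eta .\tag{B.1}$$

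Consequently

$$\frac{\dot\eta}\eta\ge\frac52(1+\eta)(Z-\kappa),\qquad\dot\Theta\ge\frac52\Theta(Z-\kappa).\tag{B.2}$$

**Proof of (3.4).** We first show that

$$(Z-\kappa)\,\ell\ge\kappa b .\tag{B.3}$$

Using $\lambda\ge1/2$, $b\le3$ and (A.4),

$$\frac{Z-\kappa}b\ge\frac y{1-y}+\frac{752+561y}{6(304+121y)}\ge\frac y{1-y}+\frac{1+2y}{3(1+y)}=\frac{1+4y+y^2}{3(1-y^2)}.$$

The second inequality is equivalent to $144-145y+77y^2\ge0$, which holds because the discriminant is negative.

Next,

$$\ln\frac1y\ge\frac{3(1-y^2)}{1+4y+y^2},$$

because the difference vanishes at $y=1$ and has derivative $-(1-y)^4/[y(1+4y+y^2)^2]$. Finally, $\ell=\int_y^1\kappa(t)\,dt/t\ge\kappa(y)\ln(1/y)$, since $\kappa$ is increasing. These three inequalities give (B.3).

From (B.1)–(B.3),

$$(\Theta\ell)^{\textstyle\cdot}\ge\Theta\left[\frac52(Z-\kappa)\ell+\frac52\kappa\eta-\kappa b\right]\ge\kappa\Theta\left(\frac32b+\frac52\eta\right).$$

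Since $\sigma\ge1$ and $\sigma b\ge5/3$, it follows that

$$\sigma(\Theta\ell)^{\textstyle\cdot}\ge\frac52\kappa\Theta(1+\eta)=\dot\Gamma\ge0 .$$

Initially $\Gamma=0\le\sigma\Theta\ell$. Hence $0\le\Gamma\le\sigma\Theta\ell\le\sigma\ell$ at all later times, which is (3.4).

**Auxiliary bounds.** Because $Z\ge1/2$, $\kappa<1/4$ and $b\le3$, Eqs. (B.1) and (B.2) also give

$$\frac{\dot\eta}\eta\ge\frac{1+\eta}2\,\frac{\dot H}H,\qquad\dot\Gamma\le-\frac{\dot\Psi}{2\Psi},\qquad0\le\dot\Gamma-\dot\ell=\kappa b\le\frac{\dot H}H .$$

Thus $\eta$ increases, $-d\ln\Psi\le2\,d\eta/(1+\eta)$, and $d\ln H\le2\,d\eta/[\eta(1+\eta)]$. Integration yields

$$\frac{\Psi_0}{(1+\eta)^2}\le\Psi\le\Psi_0,\qquad\exp\Gamma\le1+\eta .\tag{B.4}$$

After any point with $\eta=\eta_1$, the subsequent changes obey

$$0\le\Delta(\Gamma-\ell)\le\Delta\ln H\le2\ln(1+1/\eta_1).\tag{B.5}$$

In particular $H$ stays bounded, so $e=1$ is not reached at any $a>0$.

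**The nearly radial passage.** We claim that

$$\frac H{\Psi_0}\to1,\quad\Gamma-\ell\to0\qquad\text{when}\qquad\eta_0\to0,\quad\frac{\Psi_0}{\Psi_t}\to\infty,\quad\eta\to\infty .\tag{B.6}$$

Fix a small $\delta>0$ and consider the part of the trajectory with $\delta\le\eta\le1/\delta$. There (B.4) gives $\Psi/\Psi_t\to\infty$, so $a/a_t\to\infty$ by (A.3). Also $KyQ=\frac52\eta\Psi$, so $p/a_t\to0$. Therefore $1-y=p/a\to0$ and $w\to1$, uniformly on this part.

By (3.4), $\Gamma$ and $\ell$ tend to zero there. By (2.6), $\Psi+H$ changes there by $o(\Psi_0)$. At the start, $\Psi+H=\Psi_0[1+O(\delta)]$ by (B.4). At the end, $\Psi\le\delta H$. Afterwards $\ln H$ and $\Gamma-\ell$ change by at most $2\delta$, by (B.5). Letting $\delta\to0$ proves (B.6).

Since $H\to\frac{85}{48}kp^{-5/2}$ as $y\to1$, Eq. (2.10) follows.

## C Sums over harmonics

Let $X=J_n(ne)$ and $Y=e\,dX/de$. Bessel's equation reads $2yX_y=Y$ and $2yY_y=n^2(1-y)X$. The recurrence relations put the Peters–Mathews function in the form

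$$g_n=\frac{n^2}{2y^2}\left\{\Big[(1-y)Y-\Big(1-\frac y2\Big)X\Big]^2+(1-y)\Big[n(1-y)X-\frac Yn\Big]^2+\frac{y^2X^2}{12}\right\}.\tag{C.1}$$

In particular, $g_n(0)=\delta_{n2}$ and $g_n(1)=n^2J_n(n)^2/6$.

As in Kramers' classical treatment of dipole radiation [23], the integrand is a total derivative. Comparing the coefficients of $X^2$, $XY$ and $Y^2$ shows that $g_n=dW/dy$, with

$$W=n^2\left(\frac56-\frac1{2y}-\frac y3\right)X^2+\left(\frac{n^2(1-y)^2}y-1\right)XY+\left(\frac{13}6-\frac1{2y}\right)Y^2 .$$

Since $W\to0$ as $y\to0$,

$$\bar g_n\equiv\int_0^1g_n\,dy=\frac53n^2J_n'(n)^2-nJ_n(n)J_n'(n).\tag{C.2}$$

Tabulated Bessel values give $\bar g_1,\dots,\bar g_5=0.0331,\ 0.1762,\ 0.3059,\ 0.4248,\ 0.5353$. These contribute $0.1209$ to $\mathcal A_0$. The large-order expansions [24] give

$$\bar g_n=0.2813\,n^{2/3}-0.3063+0.053\,n^{-2/3}+O(n^{-4/3}),$$

which is already accurate to 0.2% at $n=5$. The remaining terms then contribute $0.1126$, giving the value in (4.2).

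We also need the standard sum $\sum_n g_n=P(1-y)^{-7/2}$ and two further moments. Let $I$ be the trace-free part of $x_ix_j$ on an orbit with $a=1$. Parseval's theorem gives $\sum_n g_nn^{-2}=\langle|d^2I/dt^2|^2\rangle/32$ and $\sum_n g_nn^{-4}=\langle|dI/dt|^2\rangle/32$. On a Kepler orbit,

$$\left|\frac{d^2I}{dt^2}\right|^2=\frac83\left(1-\frac1r\right)^2+\frac{8(1-y)}{r^3},\qquad\left|\frac{dI}{dt}\right|^2=\frac83r^2v^2-\frac23(1-y).$$

The time averages of $r^{-1}$, $r^{-2}$, $r^{-3}$ and $r^2v^2$ are $1$, $(1-y)^{-1/2}$, $(1-y)^{-3/2}$ and $1-y/2$. Therefore

$$\sum_n\frac{g_n}{n^2}=\frac1{12}\left(\frac4{\sqrt{1-y}}-1\right),\qquad\sum_n\frac{g_n}{n^4}=\frac{3-y}{48}.\tag{C.3}$$

The weighted inequality of arithmetic and geometric means gives $n^{-7/3}\le2^{-1/3}\big(\frac56n^{-2}+\frac23n^{-4}\big)$. Also $w^\sigma\le y^{-\vartheta}$ with $\vartheta=96\sigma/425<1$. Hence

$$\mathcal A_\sigma-\mathcal A_0\le2^{-1/3}\int_0^1(y^{-\vartheta}-1)\left[\frac5{18\sqrt{1-y}}-\frac{2+y}{72}\right]dy .\tag{C.4}$$

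The right side is a combination of beta functions. It is below $0.070$, $0.080$ and $0.66$ for $\sigma=1$, $10/9$ and $10/3$ respectively. This gives the table in Section 4.

Finally, apply to $g_n$ the uniform Airy expansions of $J_n(ne)$ and $J_n'(ne)$ for $y\ge1/2$, and Kapteyn's inequality for $y\le1/2$ [24]. They give, for some $c_2>0$,

$$g_n(y)\le Cn^{4/3}\exp\!\big[-c_2n(1-y)^{3/2}\big],\qquad n^{-4/3}g_n(1-tn^{-2/3})\to\mathcal G(t),\tag{C.5}$$

where the convergence is locally uniform in $t\ge0$. By (C.2) and dominated convergence, $\int_0^\infty\mathcal G\,dt=\frac53c_1^2$.

## D Derivation of the spectra

We derive (4.1) and (4.4) together, by dominated convergence in (3.2). The regular case is $\beta=1$.

**Pointwise limits.** Take any sequence of profiles, masses and frequencies with $F_0/f\to0$ and $f/f_{\max}\to0$. Fix $n$ and $y\in(0,1)$, and consider the trajectory through $(a_n,y)$. By (A.3) and (2.6),

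$$y_0\le3N_0(\Psi+H)=O\big((a_n/a_0)^{1/2}\big)+O\big((f/f_{\max})^{5/3}\big)\to0 .$$

It follows that $N_0\Psi_0/y_0\to1$. Since $N_0K_0\to0$, we also have $N_0|s_0'|\to1$ and $\eta_0\to0$. Equation (3.3) becomes

$$\mathcal F=[1+o(1)]\,\hat\varphi(0)\,N_0^\beta\,\Psi_0^{\beta-1}\exp\Gamma .\tag{D.1}$$

If $f\ll F_t$, then $\eta\to0$ at $(a_n,y)$, and (B.4) gives $\Psi_0/\Psi\to1$ and $\Gamma\to0$.

If $f\gg F_t$, then $\eta\to\infty$ and $H/\Psi_t\to\infty$. By (B.5), $H/\Psi_t$ also diverges at the earlier point where $\eta=1$. The conditions $\eta=1$ and $y\le1/2$ would force $a\asymp a_t$ and $H\le C\Psi_t$. So $y>1/2$ at that point, and there $\Psi_0\ge\Psi=H/w\gg\Psi_t$. Thus (B.6) applies.

In the two cases we obtain

$$\mathcal F\simeq\hat\varphi(0)N_0^\beta\times\begin{cases}\Psi^{\beta-1},&F_0\ll f\ll F_t,\\ wH^{\beta-1},&F_t\ll f\ll f_{\max}.\end{cases}\tag{D.2}$$

**Domination for $\beta=1$.** Equations (A.3) and (3.4) give $\mathcal F/N_0\le3(\sup\varphi)\,w^\sigma$, and $\mathcal A_\sigma$ is finite by (C.4). The factor $1+o(1)$ in (D.1) can therefore be removed inside (3.2). Then (3.4) gives the bounds in (4.1), and (D.2) gives the limits $\mathcal A_0$ and $\mathcal A_1$. The sequence was arbitrary, so the errors are uniform.

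**Domination for $\beta<1$.** We show that $\mathcal F$ is bounded by a constant times the relevant line of (D.2). On every trajectory, (A.3) gives

$$\mathcal F\le CN_0^\beta\Psi_0^{\beta-1}\exp\Gamma .$$

For $a\ge a_t$, $\Gamma$ is bounded: use (B.4) when $y\le1/2$ and (3.4) when $y\ge1/2$. Since $\Psi_0\ge\Psi$, this gives the first bound.

For the second bound there are three cases.

- If $\eta\le1$, then $\exp\Gamma\le2$ and $\Psi_0\ge H/w$. Hence $\Psi_0^{\beta-1}\exp\Gamma\le2wH^{\beta-1}$.
- If the trajectory crossed $\eta=1$ earlier, at $w=w_1$, then (B.4) and (B.5) give $\exp\Gamma\le8w/w_1$ and $H\le4w_1\Psi_0$. Hence $\Psi_0^{\beta-1}\exp\Gamma\le32wH^{\beta-1}$.
- If $\eta_0>1$, then $y_0>1/2$, because $a_0\gg a_t$. Equation (B.5) gives $\exp\Gamma\le4w$ and $H\le4H_0$. Also $|s_0'|\ge\max\{1/(3N_0),H_0\}\ge(3N_0)^{-\beta}H_0^{1-\beta}$. The bound follows directly from (3.3).

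It remains to check that both lines of (D.2) give convergent sums in (3.2). For the first line this follows from (C.3) and $\psi\asymp y$. The second line leads to

$$\int_0^1w\,(yw)^{\beta-1}(1-y)^{5(1-\beta)/2}\sum_nn^{-(2+5\beta)/3}g_n\,dy .$$

Near $y=0$ the integrand is $O(y^{-1+15\beta/19})$. Near $y=1$ the sum is $O((1-y)^{-1/2})$ if $\beta\ge4/5$. Otherwise, Hölder's inequality between $\sum g_n$ and $\sum g_nn^{-2}$ bounds it by $C(1-y)^{-5(1-\beta)/2}$. The integral converges in both cases.

At fixed $n$ and $y$, we have $\Psi\propto f^{-2(3-\gamma_{\rm sp})/3}$ and $H\propto f^{5/3}$. Substituting (D.2) in (3.2) and (3.1) now gives (4.4).

**A single initial eccentricity.** For one trajectory, the integral over $y$ in (3.2) equals $g_n/|s'|$ at $a_n$, and only $n<f/F_0$ contribute. Rescale $a$ by $a_0$ and $N$ by $N_0$, so that the limit $F_t/F_0\to\infty$ becomes $k\to0$. For $\gamma_{\rm sp}<2$, the region $u\simeq\pi$ in (A.1) gives

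$$\psi_y\simeq\frac{2^{1-\gamma_{\rm sp}}}\pi\ln\frac1{1-y}\qquad(y\to1).\tag{D.3}$$

If $a_n>a_*$, the trajectory converges to (2.8), and $|s'|\to\Psi_0\psi_y/\psi$. If $a_n<a_*$, then (2.6) gives $H\ge\Psi_0-\Psi_c(a_n)\psi(1)>0$. As $k\to0$ this forces $y\to1$, so $|s'|\to\infty$ and the term vanishes. This proves (4.6).

For $x\ll1$, all $y_n$ are small. By (C.5) and $g_n(0)=\delta_{n2}$, the second harmonic dominates, and $S\simeq2^{-7/3}\psi(1)(x/2)^{2b/3}$. Equation (4.7) follows from (D.3) and the values of $g_n(1)$ and $\psi(1)$.

For $x\to\infty$, put $t_n=x^{2/3}(1-y_n)$. By the mean value theorem,

$$y_n-y_{n+1}=\frac{2b}3\ln\left(1+\frac1n\right)\frac{\psi(\tilde y_n)}{\psi_y(\tilde y_n)}$$

for some $\tilde y_n\in(y_{n+1},y_n)$. The first $t_n$ and all the spacings are therefore $O(x^{-1/3})$, and

$$x^{2/3}S=\frac3{2b}\sum_n\theta_n\,n^{-4/3}g_n(y_n)\,(t_{n+1}-t_n),\qquad\theta_n=\frac{(\psi/\psi_y)(y_n)}{n\ln(1+1/n)\,(\psi/\psi_y)(\tilde y_n)} .$$

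The factors $\theta_n$ are bounded, because $\psi_y\asymp1+\ln[1/(1-y)]$ and $\tilde y_n<y_n$. For $t_n$ in a compact subset of $(0,\infty)$, we have $\theta_n\to1$ and $n/x\to1$. By (C.5), the sum is a dominated Riemann sum for $\int_0^\infty\mathcal G\,dt$. This proves (4.8).

**Velocity dispersion.** Put $\zeta=e\cos u$, so that $v^2r=1+\zeta$. With the factor $\chi$, friction gives $s'=-\Psi_cA(y)$, where

$$A(y)=\frac1\pi\int_0^\pi\frac{(1-\zeta)^{2-\gamma_{\rm sp}}\,\chi(1+\zeta)}{\sqrt{1-\zeta^2}}\,du .$$

The integrand is at most $C(1-\zeta)^{3/2-\gamma_{\rm sp}}$. For $\gamma_{\rm sp}<2$, $A$ is therefore continuous and positive on $[0,1]$.

Likewise $|(\ln p)'|\le C\oint Dr^{3/2}dt\le C\Psi_c$. Hence $d\ln p/d\ln a$ is bounded, and the orbit does not become radial at any $a>0$. In the limit $k\to0$, Eq. (3.2) gives

$$R\propto f^{5/3+2b/3}\sum_{n<f/F_0}n^{-7/3-2b/3}\,\frac{g_n(y_n)}{A(y_n)},$$

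where $y_n$ is now the value of $y$ at $a_n$ on this trajectory. The sum is bounded above because $g_n\le Cn^{4/3}$. For $f>2F_0$ it is bounded below by its $n=2$ term, since (C.1) shows that $g_2>0$ on $[0,1]$. Neither bound depends on $e_0$, so $h_c\asymp f^{7/6-\gamma_{\rm sp}/3}$.
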